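\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ec}{\mathcal E}

\begin{document}

\title[Elementary Fourier decay for curved Frostman measures]{An elementary proof of Fourier decay\\ for curved Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasu and Demeter proved that an $s$-Frostman measure on a planar $C^3$ graph with nonzero curvature, $0<s<1$, satisfies $\int_{B_R}|\widehat\mu|^6\lesssim R^{2-2s-\beta}$ for some $\beta=\beta(s)>0$. We give a short proof whose only outside ingredient is the Pl\"unnecke--Ruzsa inequality. It applies to $C^2$ graphs and gives an explicit $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

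Fix $0<s<1$ and put
\[
m=\Big\lceil \frac{900}{s(1-s)}\Big\rceil,\qquad \eta=m^{-3}.
\]

\begin{theorem}\label{main}
Let $\gamma\in C^2([-1,1])$ with $\min|\gamma''|>0$. Let $\mu$ be a Borel measure on the graph of $\gamma$ such that $\mu(B(y,t))\le C_\mu t^s$ for all $y\in\R^2$ and $t>0$. Then for every ball $B_R\subset\R^2$ of radius $R$,
\[
\int_{B_R}|\widehat\mu|^6\le C(s,\gamma,C_\mu)\,R^{2-2s-\beta},\qquad \beta=\eta/9 .
\]
\end{theorem}

\subsection*{Previous results}
With an unspecified $\beta(s)>0$, this is due to Orponen \cite{O} for the parabola and to Dasu and Demeter \cite{DD} for $C^3$ graphs. The proof in \cite{DD} combines decoupling, refined decoupling and the Furstenberg set estimate of Orponen and Shmerkin \cite{OS}. That estimate rests in turn on Bourgain's projection theorem \cite{B10}.

Much better powers of $R$ are now known, up to factors $R^\varepsilon$. For $s\ge2/3$ the sharp exponent $1-s$ was obtained by Orponen, Puliatti and Py\"or\"al\"a \cite{OPP} for the parabola and by Yi \cite{Y} for $C^2$ graphs. Yi's smoothing estimate yields some gain for every $s>1/2$. For $s\le1/2$, Demeter and Wang \cite{DW} obtained $2-9s/4$. The best exponent for $s\le2/3$ is $2-5s/2$, due to Demeter and O'Regan \cite{DO} for the parabola and to O'Regan, Wu and Yi \cite{OWY} for $C^3$ graphs. These last three papers build on the Furstenberg set theorem of Ren and Wang \cite{RW}. To our knowledge, every previous proof covering $s\le 1/2$ depends on \cite{OS} or \cite{RW}.

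\subsection*{What is new}
The contribution of this paper is the proof; our $\beta$ is far smaller than the best known values. We use no decoupling, wave packets or induction on scales, and we quote no incidence, projection or sum-product theorem. The only result we quote is the Pl\"unnecke--Ruzsa inequality (see \cite{P} for a short proof): for every finite nonempty subset $W$ of an abelian group and all integers $k,l\ge1$,
\begin{equation}\label{PR}
|kW-lW|\le \Big(\frac{|W-W|}{|W|}\Big)^{k+l}|W|.
\end{equation}
Here $kW$ is the $k$-fold sumset.

Call a Borel measure $\nu$ on $[-1,1]$ an \emph{$s$-measure} if its total mass $\|\nu\|$ is at most $1$ and $\nu(I)\le|I|^s$ for every interval $I$. In Section~\ref{curve}, one application of Cauchy--Schwarz and a linearisation reduce Theorem~\ref{main} to the following statement on the line.

\begin{proposition}\label{sp}
Let $\alpha,\nu,\lambda$ be $s$-measures and let $0<r<r_0(s)$. Then
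\[
(\alpha\times\alpha\times\nu\times\lambda)\{(a,a',b,d):|a'-a-bd|\le r\}\le C(s)\,\|\alpha\|\,r^{s+\eta}.
\]
\end{proposition}

This is an energy form of Bourgain's discretised sum-product theorem \cite{B03}, and estimates of this type are known; see for example \cite{PPS}. We prove it directly in Section~\ref{line}. A single random sample replaces the usual pigeonholing and applications of the Balog--Szemer\'edi--Gowers theorem.

We borrow three ideas. The partition into arcs of equal mass and the sign argument in Section~\ref{curve} adapt the interlacing method that Cushman, Demeter and Wu \cite{CDW} introduced for finite sets. The sampling is a form of dependent random choice, as used by Gowers and, in two-sided form, by Kostochka--Sudakov and Alon--Krivelevich--Sudakov; see the survey \cite{FS}. The use of a ratio set, local sumset bounds and the maps $t\mapsto t/2$, $t\mapsto(t+1)/2$ comes from Guth, Katz and Zahl \cite{GKZ}, who built on a finite field argument of Garaev.

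Implicit constants depend only on $s$ and $\gamma$, and in Section~\ref{line} only on $s$. We write $|\cdot|$ for both the length of an interval and the cardinality of a finite set, and $\mu^k$ for the $k$-fold product measure.

\section{Proposition \ref{sp} implies Theorem \ref{main}}\label{curve}

After a reflection, $\gamma''>0$. Identify $\mu$ with its projection to $[-1,1]$, and divide it by a constant so that it is an $s$-measure. For bounded $R$ the theorem follows from $|\widehat\mu|\le1$, so assume that $R$ is large. Put
\[
r=R^{-1/2},\qquad \rho=r^{\eta/(4s)}\ge r^{1/2},\qquad K=\lceil r^{-s-\eta/4}\rceil .
\]
Let $P(x)=(x,\gamma(x))$ and $\sigma(x,y)=\int_0^1\gamma'((1-t)x+ty)\,dt$, so that
\[
P(y)-P(x)=(y-x)\,(1,\sigma(x,y)).
\]
The slope $\sigma$ is bounded. Since $\gamma''\gtrsim1$,
\begin{equation}\label{slope}
\sigma(x',y')-\sigma(x,y)\gtrsim x'-x\qquad\text{if }x\le x'\text{ and }y\le y'.
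\end{equation}

\begin{lemma}\label{chord}
For every $v=(v_1,v_2)\in\R^2$,
\[
\mu^2\{(x,y):|P(y)-P(x)-v|\le r^2\}\lesssim r^{4s}(|v_1|+r^2)^{-s}.
\]
\end{lemma}

\begin{proof}
Every solution has $|y-x-v_1|\le r^2$, so for each $x$ the admissible $y$ have measure $O(r^{2s})$. This suffices if $|v_1|\le r^2$, and there are no solutions if $|v_1|>3$. In the remaining case it is enough to confine $x$ to an interval of length $O(r^2/|v_1|)$.

Every solution has $v_1\sigma(x,y)=v_2+O(r^2)$. If two solutions satisfy $x'-x>2r^2$, then $y'>y$, and \eqref{slope} gives $x'-x\lesssim r^2/|v_1|$.
\end{proof}

\subsection*{Cauchy--Schwarz}
For $x\in[-1,1]^3$ let $S(x)=P(x_1)+P(x_2)+P(x_3)$. For a Borel set $X\subset[-1,1]^3$ put
\[
F_X(\xi)=\int_Xe^{-2\pi i\xi\cdot S(x)}\,d\mu^3(x),\qquad
\Ec(X)=\{(x,y)\in X^2:|S(x)-S(y)|\le r^2\}.
\]
Fix a Schwartz function $\phi\ge1_{B(0,1)}$ with $\widehat\phi$ supported in $B(0,1)$, and let $\xi_0$ be the centre of $B_R$. Expanding the square gives
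\begin{equation}\label{energy}
\int_{B_R}|F_X|^2\le\int|F_X(\xi)|^2\,\phi\Big(\frac{\xi-\xi_0}R\Big)\,d\xi\lesssim R^2\mu^6(\Ec(X)).
\end{equation}

Since $\mu$ has no atoms, we can partition $[-1,1]$ into intervals $I_1,\dots,I_K$ of equal mass, numbered from left to right. We sort the increasing triples $x_1<x_2<x_3$ as follows. Put $x$ in $X_0$ if $x_2-x_1<\rho$ or $x_3-x_2<\rho$. Otherwise put $x$ in $X_{i+j}$, where $x_1\in I_i$ and $x_3\in I_j$. Then
\[
(\widehat\mu)^3=6\Big(F_{X_0}+\sum_{n=2}^{2K}F_{X_n}\Big).
\]
Let $\Ec$ be the disjoint union of $\Ec(X_2),\dots,\Ec(X_{2K})$. By Cauchy--Schwarz and \eqref{energy},
\begin{equation}\label{split}
R^{-2}\int_{B_R}|\widehat\mu|^6\lesssim \mu^6(\Ec(X_0))+K\mu^6(\Ec).
\end{equation}

Consider the part of $\Ec(X_0)$ where $x_2-x_1<\rho$; the other part is the same after relabelling. Integrate in $(x_3,y_3)$ by Lemma~\ref{chord}, with $v_1=x_1+x_2-y_1-y_2$. Then integrate in $y_2$, using the bound $\int(|u-y_2|+r^2)^{-s}d\mu(y_2)\lesssim\log(1/r)$, which holds for all $u$ by summing over dyadic distances. The remaining variables $(x_1,x_2,y_1)$ range over a set of measure $O(\rho^s)$. Hence
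\begin{equation}\label{cluster}
\mu^6(\Ec(X_0))\lesssim\rho^sr^{4s}\log(1/r).
\end{equation}

Now let $(x,y)\in\Ec$, and write $h_i=y_i-x_i$ and $\sigma_i=\sigma(x_i,y_i)$. Both $\sum h_i$ and $\sum\sigma_ih_i$ have absolute value at most $r^2$. Eliminating $h_2$ and using \eqref{slope}, we get
\begin{equation}\label{key}
(\sigma_2-\sigma_1)h_1=(\sigma_3-\sigma_2)h_3+O(r^2),\qquad
\sigma_2-\sigma_1\gtrsim\rho,\quad \sigma_3-\sigma_2\gtrsim\rho .
\end{equation}
Call $(x,y)$ \emph{far} if $\max(|h_1|,|h_3|)>r$, and \emph{near} otherwise.

\subsection*{Far pairs}
If $h_1h_3\le0$, then \eqref{key} gives $|h_1|+|h_3|\lesssim r^2/\rho\le r^{3/2}$. So a far pair has $h_1h_3>0$, and in particular $|h_1+h_3|>r$. As we pass from $x$ to $y$, the first and third coordinates move in the same direction, while the label $i+j$ is unchanged. Therefore neither $i$ nor $j$ changes.

Thus $(x_1,y_1)$ and $(x_3,y_3)$ both lie in $\bigcup_kI_k\times I_k$, a set of measure at most $1/K$. Applying Lemma~\ref{chord} to $(x_2,y_2)$, with $|v_1|=|h_1+h_3|>r$, gives
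\begin{equation}\label{far}
\mu^6(\text{far pairs})\lesssim K^{-2}r^{3s}.
\end{equation}

\subsection*{Near pairs}
Here $|h_i|\le3r$ for all $i$. Fix $x_3$ and a point $z\in(-1+r\Z)\cap[-1,1]$, and consider the near pairs with $x_1\in[z,z+r)$. For these,
\[
x_1,y_1\in J_z:=[z-r,z+2r],\qquad x_2\in[z+\rho,x_3],\qquad y_3\in[x_3-r,x_3+r].
\]
The slopes $\sigma_1,\sigma_2,\sigma_3$ are within $O(r)$ of $\gamma'(z),\gamma'(x_2),\gamma'(x_3)$. So \eqref{key} gives
\[
h_1=g(x_2)h_3+O(r^2/\rho),\qquad g(t)=\frac{\gamma'(x_3)-\gamma'(t)}{\gamma'(t)-\gamma'(z)}.
\]
On $[z+\rho,x_3]$ we have $0\le g\lesssim1/\rho$ and
\[
-g'(t)=\gamma''(t)\,\frac{\gamma'(x_3)-\gamma'(z)}{(\gamma'(t)-\gamma'(z))^2}\gtrsim1 .
\]
For a small constant $c>0$, the variables
\[
a=\frac{c\rho(x_1-z)}r,\qquad a'=\frac{c\rho(y_1-z)}r,\qquad b=c\rho\,g(x_2),\qquad d=\frac{y_3-x_3}r
\]
therefore lie in $[-1,1]$ and satisfy $|a'-a-bd|\le r$.

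Let $\alpha,\nu,\lambda$ be the images under these changes of variable of
\[
c'(\rho/r)^s\mu|_{J_z},\qquad c'\rho^s\mu|_{[z+\rho,x_3]},\qquad c'r^{-s}\mu|_{[x_3-r,x_3+r]}.
\]
They are $s$-measures if the constant $c'>0$ is small; for $\nu$ this uses $-g'\gtrsim1$. By Proposition~\ref{sp}, the admissible $(x_1,y_1,x_2,y_3)$ have $\mu^4$-measure
\[
\lesssim \mu(J_z)\cdot(r/\rho)^s\cdot\rho^{-s}\cdot r^s\cdot r^{s+\eta}=\mu(J_z)\,\rho^{-2s}r^{3s+\eta}.
\]
The last variable $y_2$ is determined up to an error $r^2$, so it contributes a factor $O(r^{2s})$. Since $\sum_z\mu(J_z)\lesssim1$, summing in $z$ and integrating in $x_3$ gives
\begin{equation}\label{near}
\mu^6(\text{near pairs})\lesssim\rho^{-2s}r^{5s+\eta}.
\end{equation}

Inserting \eqref{cluster}, \eqref{far} and \eqref{near} into \eqref{split}, we obtain
\begin{align*}
R^{-2}\int_{B_R}|\widehat\mu|^6
&\lesssim\rho^sr^{4s}\log(1/r)+K^{-1}r^{3s}+K\rho^{-2s}r^{5s+\eta}\\
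&\lesssim r^{4s+\eta/4}\log(1/r)\lesssim R^{-2s-\eta/9}.
\end{align*}
This proves Theorem~\ref{main}, given Proposition~\ref{sp}. \qed

\section{Proof of Proposition \ref{sp}}\label{line}

Throughout, $r$ is sufficiently small in terms of $s$. Put
\[
\varepsilon=r^\eta,\qquad\kappa=r^{6/m},\qquad\theta=\kappa^{50/s}.
\]
Then $\kappa\le\varepsilon$ and $r\le\theta$, so $r^s\le\theta^s=\kappa^{50}$.

Let $[x]$ denote $x$ rounded towards zero to a point of $r\Z$, and let $G=r\Z\cap[-1,1]$. Replace $\alpha,\nu,\lambda$ by their images under rounding. They now live on $G$, have the same total masses as before, and satisfy
\begin{equation}\label{frost}
\alpha(I),\ \nu(I),\ \lambda(I)\lesssim(|I|+r)^s\qquad\text{for every interval }I.
\end{equation}
It suffices to bound the measure of the event $|a'-a-[bd]|\le6r$.

We may assume $\alpha\ne0$. Put $\bar\alpha=\alpha/\|\alpha\|$ and
\[
A=\{u\in r\Z:\alpha([u-6r,u+6r])\ge\varepsilon r^s\},\qquad
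H=\{(a,b,d)\in G^3:a+[bd]\in A\}.
\]
Then $|A|\le13\|\alpha\|\varepsilon^{-1}r^{-s}$. Integrating first in $a'$, we see that our event has measure
\[
\lesssim\|\alpha\|\,r^s\big(\varepsilon+(\bar\alpha\times\nu\times\lambda)(H)\big).
\]
So we assume that $(\bar\alpha\times\nu\times\lambda)(H)\ge\varepsilon$ and derive a contradiction.

\subsection*{Step 1. One random sample}
Given sets $W,B,D\subset G$, define for $w\in G^2$ and $x\in G^4$
\begin{gather*}
A_w=\{a\in G:a+w_1\in A,\ a+w_2\in A\},\\
B_x=\{b\in B:[bx_i]\in W\text{ for all }i\},\qquad
D_x=\{d\in D:[x_id]\in W\text{ for all }i\}.
\end{gather*}
We claim that there are nonempty $W,B,D$ such that
\begin{equation}\label{drc}
\begin{gathered}
\bar\alpha(A_w)\ge\kappa\ \text{ for all }w\in W^2,\\
\nu(B_x)\ge\kappa\ \text{ for all }x\in D^4,\qquad
\lambda(D_x)\ge\kappa\ \text{ for all }x\in B^4.
\end{gathered}
\end{equation}

A \emph{sample} is a point $(\mathbf a,\mathbf b,\mathbf d)\in G^m\times G^m\times G^m$. We measure sets of samples by $\bar\alpha^m\times\nu^m\times\lambda^m$. Call a sample \emph{complete} if $(a_i,b_j,d_k)\in H$ for all $i,j,k$. On a space of total mass at most $1$, H\"older's inequality gives $\int f^m\ge(\int f)^m$ for $f\ge0$. Apply this three times, making $m$ copies of $a$, then of $b$, then of $d$. It follows that the complete samples have measure at least $\varepsilon^{m^3}=r$.

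To every sample, complete or not, associate the sets
\begin{gather*}
W=\{w\in G:a_i+w\in A\text{ for all }i\},\\
B=\{b\in G:[bd_k]\in W\text{ for all }k\},\qquad
D=\{d\in G:[b_jd]\in W\text{ for all }j\}.
\end{gather*}
For fixed $x\in G^4$, the set $D_x$ does not depend on $\mathbf d$. By Fubini's theorem, the event
\[
\lambda(D_x)<\kappa\quad\text{and}\quad d_1,\dots,d_m\in D_x
\]
has measure at most $\kappa^m$. Likewise $B_x$ does not depend on $\mathbf b$, and $A_w$ does not depend on $\mathbf a$. So the same bound holds with $(\nu,B_x,\mathbf b)$ or $(\bar\alpha,A_w,\mathbf a)$ in place of $(\lambda,D_x,\mathbf d)$. The union of these events over all $x\in G^4$ and $w\in G^2$ has measure at most $3|G|^4\kappa^m=O(r^2)$. Hence some complete sample avoids all of them.

For this sample, completeness says that $[b_jd_k]\in W$ for all $j,k$. Thus every $b_j$ is in $B$ and every $d_k$ is in $D$, and the three sets are nonempty. If $x\in B^4$, then every $d_k$ lies in $D_x$ by the definition of $B$. This forces $\lambda(D_x)\ge\kappa$. In the same way, every $b_j$ lies in $B_x$ when $x\in D^4$, and every $a_i$ lies in $A_w$ when $w\in W^2$. This proves \eqref{drc}.

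\subsection*{Step 2. The set $V=4W-4W$ is small}
We show that
\begin{equation}\label{local}
|V\cap[-\ell,\ell]|\lesssim\kappa^{-45}(\ell/r)^s\qquad\text{for all }\ell\ge r.
\end{equation}
For $w\in W^2$, \eqref{frost} and \eqref{drc} give $|A_w|\gtrsim\kappa\|\alpha\|r^{-s}$. Each $a\in A_w$ gives a different representation $w_1-w_2=(a+w_1)-(a+w_2)$ as a difference of two elements of $A$. Therefore
\[
|W-W|\lesssim\frac{|A|^2}{\kappa\|\alpha\|r^{-s}}\lesssim\kappa^{-3}r^{-s}.
\]

Since $\nu(B)\ge\kappa$ and $r^s\le\kappa^{50}$, \eqref{frost} shows that some $b\in B$ has $|b|^s\gtrsim\kappa$. By \eqref{drc} with $x=(b,b,b,b)$, we have $\lambda\{d:[bd]\in W\}\ge\kappa$. On the other hand, if $I$ is an interval of length $6\ell$, then
\[
\lambda\{d:[bd]\in I\}\lesssim(\ell/|b|)^s\lesssim\ell^s/\kappa .
\]
So a maximal $3\ell$-separated subset $W_\ell$ of $W$ has $|W_\ell|\gtrsim\kappa^2\ell^{-s}$. In particular $|W|\gtrsim\kappa^2r^{-s}$, and \eqref{PR} gives
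\[
|5W-4W|\le\Big(\frac{|W-W|}{|W|}\Big)^8|W-W|\lesssim\kappa^{-43}r^{-s}.
\]
The translates of $V\cap[-\ell,\ell]$ by the elements of $W_\ell$ are disjoint subsets of $5W-4W$. This proves \eqref{local}.

\subsection*{Step 3. Ratios can be halved}
Consider the map
\[
x\longmapsto\frac{x_1-x_2}{x_3-x_4}\qquad\text{on }\{x\in B^4\cup D^4:|x_3-x_4|\ge\theta\}.
\]
Let $Q$ be its range, a finite set. Restrict $(\nu|_B)^4+(\lambda|_D)^4$ to the domain of this map, and let $\omega$ be the image measure. Thus $\omega$ lives on $Q$ and $\|\omega\|\le2$. Since $\nu(B)\ge\kappa$, while an interval of length $\theta$ has mass $O(\kappa^{50})$, the diameter of $B$ exceeds $\theta$. Taking $x_1=x_2$ shows that $0\in Q$.

Put $\Delta=r/\theta^2$. We claim that
\begin{equation}\label{half}
\omega([t'-\Delta,t'+\Delta])\gtrsim\kappa^{49}r^s
\quad\text{whenever }t'=\frac{t+j}2,\ \ t\in Q\cap[-1,2],\ \ j\in\{0,1\}.
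\end{equation}
Write $t=p/q$ with $p=x_1-x_2$, $q=x_3-x_4$ and $|q|\ge\theta$. Since \eqref{drc} and $\omega$ are symmetric in $(B,\nu)$ and $(D,\lambda)$, we may assume that $x\in B^4$. Let $\tau=r/|q|$, so that $r/2\le\tau\le r/\theta$. For $d,d'\in D_x$,
\[
2q(d-t'd')=qd+qd-pd'-jqd'.
\]
By the definition of $D_x$, each of the four terms on the right is within $2r$ of $W-W$. The left side has absolute value at most $5|q|$. It is therefore within $8r$ of $V\cap[-13|q|,13|q|]$. By \eqref{local}, all the numbers $d-t'd'$ lie in a union of $O(\kappa^{-45}\tau^{-s})$ intervals of length $\tau$.

Since $\lambda(D_x)\ge\kappa$, Cauchy--Schwarz now gives
\[
\lambda^4\{(d_1,\dots,d_4)\in D_x^4:|(d_1-t'd_3)-(d_2-t'd_4)|\le\tau\}\gtrsim\kappa^{49}\tau^s .
\]
The quadruples in this set with $|d_3-d_4|<\theta$ have measure $O(\tau^s\theta^s)=O(\kappa^{50}\tau^s)$, by \eqref{frost} applied first to $d_1$ and then to $d_3$. So the others have measure $\gtrsim\kappa^{49}\tau^s\gtrsim\kappa^{49}r^s$. Each of these satisfies
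\[
\Big|\frac{d_1-d_2}{d_3-d_4}-t'\Big|\le\frac\tau\theta\le\Delta .
\]
This proves \eqref{half}.

\subsection*{Step 4. The contradiction}
Let $\zeta=\max_{u\in[0,1]}\operatorname{dist}(u,Q)$. Then $\zeta\le1$, because $0\in Q$. Write any $u\in[0,1]$ as $(u_0+j)/2$ with $u_0\in[0,1]$ and $j\in\{0,1\}$. Choose $t\in Q$ with $|t-u_0|\le\zeta$. Then $t\in[-1,2]$, so \eqref{half} gives
\[
\omega\{v:|v-u|\le\zeta/2+\Delta\}\gtrsim\kappa^{49}r^s\qquad\text{for every }u\in[0,1].
\]
In particular each of these intervals meets $Q$. Hence $\zeta\le\zeta/2+\Delta$, that is, $\zeta\le2\Delta$. Integrating in $u$, we find
\[
\kappa^{49}r^s\lesssim\int_0^1\omega([u-2\Delta,u+2\Delta])\,du\le8\Delta=8r\kappa^{-100/s}.
\]
Thus $r^{1-s}\gtrsim\kappa^{149/s}=r^{894/(sm)}$. But $894/(sm)<1-s$ by the choice of $m$, so this is false for $r<r_0(s)$. This contradiction proves Proposition~\ref{sp} and completes the proof of Theorem~\ref{main}. \qed

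\end{document}
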